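\documentclass[twocolumn, prl, amsmath, amssymb]{revtex4-1}

\newcommand{\CZ}{\mathrm{CZ}}

\begin{document}
\title{Two-qubit gates protected by adiabatic dynamical decoupling without a sweet spot,
applicable to donor qubits in silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to turn one noisy entangling operation into a highly accurate two-qubit gate
when no sweet spot is available. The operation is a black box that cannot be stretched,
reversed, or interrupted. It may have an unknown static error of constant size and an
arbitrary coupling, of strength and bandwidth $\epsilon$, to a quantum bath. Using ideal
single-qubit gates and no ancillas, we implement any two-qubit gate with error $\delta$ in
a number of calls polynomial in $\ln(1/\delta)$, provided that $\epsilon$ is below the
inverse of another such polynomial. The error can thus be made as small as
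$\exp[-\epsilon^{-1/14+o(1)}]$. Earlier black-box gates treat static errors, and
concatenated dynamically corrected gates, which require stretchable controls, guarantee
$\exp[-\Theta(\ln^2\epsilon)]$. Our method adiabatically converts a bare Pauli operator
into the dressed operator conserved by a periodic pulse train. We also prove that no
sequence has a worst-case error below $\exp[-O(1/\epsilon)]$. The result applies to
electrons shuttled to and from P donors in Si, where it covers hyperfine noise at the
operating point as well as drift and flip-flop errors in transit.
\end{abstract}

\maketitle

Entangling operations are usually the least accurate part of a quantum processor.
Isolated spins can be rotated very precisely. To couple two of them, one typically moves
or deforms an electron wavefunction, which exposes it to a new and poorly characterized
environment. It is natural to ask how far accurate single-qubit control can compensate for
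an entangling operation about which little is known.

The adiabatic theorem offers one kind of protection. When a gapped evolution changes slowly
and analytically, transitions can be made exponentially
rare~\cite{Neishtadt,Nenciu,LRH}. There are also adiabatic theorems for products of
unitaries~\cite{DKS}. What the system follows is a dressed eigenspace, so care is needed at
the beginning and the end of the evolution.

Dynamical decoupling (DD) offers another kind. The Uhrig sequence~\cite{Uhrig,YangLiu} and
its nested versions~\cite{QDD,NUDD} protect idle qubits to any order with polynomially many
pulses. Linearly many suffice at first order in the bath coupling~\cite{KimMarvian}. These
sequences need freely adjustable intervals. The familiar sequences on a fixed clock have
length exponential in the order~\cite{CDD,Walsh}. Dynamically corrected gates (DCGs) extend
DD to nontrivial operations~\cite{DCG,NoGo}. Concatenated DCGs reach any order against a
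quantum bath, again at exponential length, and their optimized error bound at noise
strength $\epsilon$ is $\exp[-\Theta(\ln^2\epsilon)]$~\cite{CDCG}. They need no ideal
pulses, but they rely on stretching the controls while the error Hamiltonian stays the
same. Some such assumption is required by a No-Go theorem for sequences in which every gate
is a black box~\cite{NoGo}.

Witzel, Monta\~no, Muller, and Carroll combined adiabaticity with DD to avoid this
obstruction~\cite{Witzel}. Using two ancillas and ideal single-qubit gates, they cancel the
repeatable phases acquired in transit to and from a robust operating point (ROP). Errors at
the ROP, nonadiabatic transitions, and changes of the noise during the sequence are left
uncorrected. Calderon-Vargas and Kestner then showed that ideal single-qubit gates alone
suffice to correct every \emph{static} error of an entangling gate, to any order by
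nesting~\cite{CVK}. Their work builds on earlier composite gates~\cite{Jones,Hill}. To our
knowledge, no high-order construction of subexponential length has been published for a
black-box entangling gate coupled to a bath with its own dynamics.

We give such a construction. After stating the model and the result, we build the gate from
three nested components and prove an error bound for each. We then extend the proof to
large static errors and unbounded baths, derive limits that apply to every sequence, and
discuss donor qubits in silicon.

Measure time in units of the duration of one call to the black box. Each call applies the
same unitary
\begin{equation}
\label{Eq:Model}
W=\mathcal{T}\exp\Big(-i\int_0^1\big[H_S(t)+H_B+H_{SB}(t)\big]dt\Big)
\end{equation}
to two qubits and a bath. The term $H_S(t)$ acts on the qubits and by itself generates a
gate $W_0$. The bath Hamiltonian $H_B$ is any self-adjoint operator. All three terms are
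unknown. Using operator norms throughout, we assume only the following.
\begin{enumerate}
\item[(a)] Up to a phase, $W_0$ is within $\epsilon_0$ of the controlled-$Z$ gate $\CZ$,
where $\epsilon_0>0$ is an absolute constant.
\item[(b)] $\|H_{SB}(t)\|\le\epsilon$.
\item[(c)] $H_{SB}(t)$ changes the bath energy by at most $\epsilon$. That is, it maps the
spectral subspace of $H_B$ for any interval into the subspace for that interval widened by
$\epsilon$ on each side.
\end{enumerate}
The dependence on $t$ is unrestricted, so the coupling may be different at every point of
the control path. The bath operators need not commute. Classical band-limited noise is
included: take a clock with coordinate $x$ and Hamiltonian $H_B=p=-i\partial_x$, and let
$H_{SB}(t)$ be a function of $x$ with Fourier support in $[-\epsilon,\epsilon]$.

A sequence of $N$ calls is $U=g_NW\cdots g_1Wg_0$, where each $g_k$ is a product of ideal
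single-qubit gates. Its error for a target $V$ is the infimum of $\|U-V\otimes B\|$ over
bath unitaries $B$. This bounds the gate error for every initial state of the qubits and
bath. Our main result is the following.

\emph{For every two-qubit gate $V$ and every sufficiently small $\delta$, there is an
explicit sequence of}
\begin{equation}
\label{Eq:Main}
N\le\ell^{14}(\ln\ell)^{O(1)},\qquad \ell=\ln(1/\delta),
\end{equation}
\emph{calls whose error is at most $\delta$ for every $W$ satisfying (a)--(c) with
$\epsilon\le c/N$.}

Here and below, $c$ denotes a small positive absolute constant that may change between
occurrences, and $O(\cdot)$ hides absolute constants. At a given $\epsilon$,
Eq.~(\ref{Eq:Main}) yields the error $\exp[-\epsilon^{-1/14+o(1)}]$. Any other known
entangling gate can replace $\CZ$ in (a), with different constants, because finitely many
uses of it produce $\CZ$ exactly~\cite{Bremner}. As in Ref.~\onlinecite{CVK}, the No-Go
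theorem does not apply because the single-qubit gates are trusted.

Fix an integer $n$ larger than a sufficiently large absolute constant. Let $M$ be the least
even integer with $M\ge48n\ln(5n)$, and put
\begin{equation}
L=2M^2,\qquad \zeta=M2^{-n}.
\end{equation}
We use two elementary facts. First, in a product of unitaries, the errors of the factors at
most add. Second, if a unitary $s$ commutes to within $d<1/2$ with every element of a group
of Pauli operators, then some unitary within $2d$ of $s$ commutes with that group exactly.
To see this, average $s$ over conjugation by the group, which moves it by at most $d$, and
take the unitary polar factor, which moves it by at most $d$ again. We call this
\emph{rounding}.

Our first component converts a bare Pauli operator into a dressed one. Let $P\ne I$ be a
product of Pauli operators on the qubits, and let $a$ be a unitary close to $I$ on the
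qubits and bath. The periodic pulse train $Pa\,Pa\cdots$ has a quasienergy gap. It exactly
conserves $Q(Pa)$, where
\begin{equation}
\label{Eq:Q}
Q(S)=\operatorname{sgn}(S+S^\dagger).
\end{equation}
Note that $Q(S^\dagger)=Q(S)$ and $Q(uSu^\dagger)=uQ(S)u^\dagger$ for unitary $u$. In
general, $Q(Pa)$ is unknown and differs from $P$ at first order in the noise. We remove
this mismatch by switching the train on in a particular way.

Suppose we have a family $a_\mu$, holomorphic for $|\mu|<2$ and unitary for $0\le\mu\le1$,
such that
\begin{equation}
\label{Eq:Family}
a_0=a,\qquad a_1=PaP,\qquad \|a_\mu-I\|\le\frac{1}{1000M}.
\end{equation}
Define a schedule, a set of blocks, and two sequences by
\begin{align}
\mu(z)&=\Big[1+\exp\Big(-\sinh\frac{z-M/2}{16n}\Big)\Big]^{-1},\label{Eq:Schedule}\\
F_j&=P\,(a\,a_{\mu(j)})^j\,a,\qquad 0\le j<M,\label{Eq:Block}\\
E&=F_{M-1}\cdots F_1F_0,\qquad \bar E=F_0F_1\cdots F_{M-1}.\label{Eq:Ramps}
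\end{align}
We call $E$ the entry and $\bar E$ the exit. Each contains $M^2$ members of the family and
$M$ pulses $P$. Early in the entry, $\mu\approx0$ and $F_j\approx Pa^{2j+1}$, so the pulses
fall at the square times $1,4,9,\ldots$. This is the limiting pattern at either end of a
long Uhrig sequence, and it happens to fit an integer clock. Late in the entry,
$\mu\approx1$ and $F_j\approx(Pa)^{2j+1}$, which is the periodic train. We claim that
\begin{align}
\|EPE^\dagger-Q(Pa)\|&=O(\zeta),\label{Eq:Entry}\\
\|\bar E\,Q(Pa)\bar E^\dagger-P\|&=O(\zeta).\label{Eq:Exit}
\end{align}
We prove Eq.~(\ref{Eq:Entry}) by constructing a slowly varying subspace that the blocks
follow, and then identifying it at both ends. The proof uses only the weaker bound
$\|a_\mu-I\|\le\eta=1/(500M)$.

We begin by continuing the blocks to complex $z$. In the strip $|\operatorname{Im}z|<8n$,
write $(z-M/2)/(16n)=u+iv$, so that $|v|<1/2$, and let $s=\sinh(u+iv)$. If $|u|\le1$, then
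$|\operatorname{Im}s|<\pi/2$ and $|1+e^{-s}|\ge1$. If $|u|\ge1$, then
$|\operatorname{Re}s|\ge1$ and $|1+e^{-s}|\ge1-1/e$. Hence $\mu$ is holomorphic in the
strip, with $|\mu|<2$. For $|z|<8n$ we have $u\le-\ln(5n)$, so $\operatorname{Re}s\le-2n$.
Together with $\mu(M-z)=1-\mu(z)$, this gives
\begin{equation}
\label{Eq:Flat}
|\mu(z)|\le2^{-n},\quad |1-\mu(M-z)|\le2^{-n}\quad(|z|<8n).
\end{equation}
Using the power series for the logarithm, set
\begin{equation}
G(z;\mu)=e^{z\log(aa_\mu)}a,\qquad G(z)=G(z;\mu(z)).
\end{equation}
Then $F_j=PG(j)$. Since $\|\log(aa_\mu)\|\le4\eta$, for $|z|\le2M$ and $|\mu|<2$ we have
\begin{equation}
\|G(z;\mu)-I\|\le e^{8M\eta}(1+\eta)-1<\tfrac1{20}.
\end{equation}
The Schwarz lemma in $\mu$ and Eq.~(\ref{Eq:Flat}) show that $G(z)$ is within $O(2^{-n})$
of $G(z;0)$ for $|z|<8n$, and within $O(2^{-n})$ of $G(z;1)$ for $|z-M|<8n$.

Next we describe subspaces as graphs. Split the Hilbert space into the eigenspaces
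$\mathcal H_\pm$ of $P$. For $T:\mathcal H_+\to\mathcal H_-$, let
$\Gamma(T)=\{(\psi,T\psi):\psi\in\mathcal H_+\}$. Thus $\Gamma(0)=\mathcal H_+$ and
$P\Gamma(T)=\Gamma(-T)$. If $G=I+\Delta$ with $\|\Delta\|\le1/20$, and $\|T\|\le1$, block
multiplication gives $PG\,\Gamma(T)=\Gamma(\Phi_G(T))$, where $\Phi_G(T)=-T+\Psi_G(T)$ and
\begin{align}
\Psi_G(T)={}&(T\Delta_{++}+T\Delta_{+-}T-\Delta_{-+}-\Delta_{--}T)\nonumber\\
&\times(I+\Delta_{++}+\Delta_{+-}T)^{-1}.
\end{align}
The first factor has norm at most $1/5$ and Lipschitz constant at most $1/5$ in $T$. The
second has norm at most $10/9$ and Lipschitz constant at most $(10/9)^2/20$. Hence
$\|\Psi_G\|\le1/4$, and $\Psi_G$ is $\frac14$-Lipschitz in $T$. In the same way, it is
$5$-Lipschitz in $G$.

For a function $f(z)$ whose values are such operators, define the residual
\begin{equation}
rf(z)=f(z+1)-\Phi_{G(z)}(f(z)).
\end{equation}
It measures the failure of the blocks to carry $\Gamma(f(z))$ to $\Gamma(f(z+1))$. We
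reduce it by iterating the map $\mathcal Jf=f-\frac12rf$, that is,
\begin{equation}
\mathcal Jf(z)=\tfrac12\big[f(z)-f(z+1)\big]+\tfrac12\Psi_{G(z)}(f(z)).
\end{equation}
We estimate this iteration on shrinking complex domains, as is standard in exponential
averaging~\cite{Neishtadt}. Let $\Omega_\rho$ be the open $\rho$-neighborhood of a point or
a segment, and let $\|\cdot\|_\rho$ be the supremum norm there. Suppose that $G$ is
holomorphic and within $1/20$ of $I$ on $\Omega_\rho$. Let $f$ and $\tilde f$ be
holomorphic, with norms at most $1/2$, on $\Omega_{\rho+3}$. The Cauchy estimate on disks
of radius $2$ gives $\|f(z+1)-f(z)\|\le\frac12\|f\|_{\rho+3}$ for $z\in\Omega_\rho$, and
likewise for $f-\tilde f$. Therefore
\begin{equation}
\label{Eq:Contract}
\|\mathcal Jf\|_\rho\le\tfrac14,\qquad
\|\mathcal Jf-\mathcal J\tilde f\|_\rho\le\tfrac12\|f-\tilde f\|_{\rho+3}.
\end{equation}

This contraction has two consequences. The first is existence. Take neighborhoods of the
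segment $[0,M]$, start from $f_0=0$ on $\Omega_{8n}$, and set $f_{k+1}=\mathcal Jf_k$. Then
$\|f_{k+1}-f_k\|_{8n-3k-3}\le2^{-k}/8$. The function $T=f_n$ is holomorphic on
$\Omega_{5n}$ with norm at most $1/4$, and
\begin{equation}
\label{Eq:Slow}
\|rT\|_{4n}=2\|f_n-f_{n+1}\|_{4n}\le2^{-n}.
\end{equation}
The second is local uniqueness. Suppose that $f$ and $\tilde f$ are holomorphic with norms
at most $1/2$ for $|z-z_0|<4n$. Suppose also that their residuals for the same family $G$
are at most $d$ for $|z-z_0|<3n$. Then
\begin{equation}
\label{Eq:Unique}
\|f(z_0)-\tilde f(z_0)\|\le2^{-n}+2d.
\end{equation}
Indeed, let $e_k$ be the supremum of $\|f-\tilde f\|$ over $|z-z_0|<3k+1$. Since
$f=\mathcal Jf+\frac12rf$, Eq.~(\ref{Eq:Contract}) gives $e_k\le e_{k+1}/2+d$ for $k<n$,
and $e_n\le1$.

At the start of the entry, a reflection identifies $T$. (A related symmetry of an angular
time variable underlies the universality of the Uhrig sequence~\cite{YangLiu}.) Write
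$\Phi_z$ for the map belonging to $G(z;0)=a^{2z+1}$. For this family, $T$ has residual
$O(2^{-n})$ on $|z|<4n$. Put $y=-z-1$. The identity $(Pa^{2z+1})P(Pa^{2y+1})=P$ says that
$\Phi_z(-\Phi_y(S))=-S$ whenever $\|S\|\le1/2$. The residual of the reflected function
$\tilde T(z)=-T(-z)$ is therefore
\begin{equation}
r\tilde T(z)=\Phi_z\big(-\Phi_y(T(y))\big)-\Phi_z\big(-T(y+1)\big).
\end{equation}
Its norm is at most $\frac54\|rT(y)\|=O(2^{-n})$ for $|z|<3n$. Applying
Eq.~(\ref{Eq:Unique}) at $z_0=0$ gives $\|T(0)-\tilde T(0)\|=2\|T(0)\|=O(2^{-n})$. The slow
subspace thus starts at the bare eigenspace $\mathcal H_+$, to exponential accuracy.

At the other end, periodicity identifies $T$. The spectrum of the unitary $Pa$ lies within
$\eta$ of $\pm1$, so $\|Q(Pa)-Pa\|\le\eta$ and $\|Q(Pa)-P\|\le2\eta$. The $+1$ eigenspace of
$Q(Pa)$ is therefore a graph $\Gamma(T_\infty)$ with $\|T_\infty\|\le1/2$. Because
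$a_1=PaP$, the operator
\begin{equation}
PG(z;1)=e^{z\log[(Pa)^2]}\,Pa
\end{equation}
is a function of $Pa$ and preserves this eigenspace. The constant $T_\infty$ consequently
has zero residual for the family $G(z;1)$, while $T$ has residual $O(2^{-n})$ for
$|z-M|<4n$. Equation~(\ref{Eq:Unique}) gives $\|T(M)-T_\infty\|=O(2^{-n})$.

To join the two ends, let $\Pi_j$ be the orthogonal projector onto $\Gamma(T(j))$. The
projector onto a graph is a Lipschitz function of $T$ for $\|T\|\le1$, as is seen from
\begin{equation}
\Pi=\begin{pmatrix}I\\T\end{pmatrix}(I+T^\dagger T)^{-1}\begin{pmatrix}I&T^\dagger\end{pmatrix}.
\end{equation}
Each $F_j$ is unitary, so Eq.~(\ref{Eq:Slow}) implies
$\|F_j\Pi_jF_j^\dagger-\Pi_{j+1}\|=O(2^{-n})$. Summing over $j$ gives
$\|E\Pi_0E^\dagger-\Pi_M\|=O(\zeta)$. We have shown that $\Pi_0$ and $\Pi_M$ are within
$O(2^{-n})$ of $(I+P)/2$ and $[I+Q(Pa)]/2$, respectively. This proves
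Eq.~(\ref{Eq:Entry}).

For the exit, apply Eq.~(\ref{Eq:Entry}) to the family $a_\mu^{-1}$, which is within $\eta$
of $I$. Its blocks are $PF_j^\dagger P$, so its entry is $P\bar E^\dagger P$. Its dressed
operator is $Q(Pa^\dagger)=Q(aP)=PQ(Pa)P$. Thus
$\|\bar E^\dagger P\bar E-Q(Pa)\|=O(\zeta)$, which is Eq.~(\ref{Eq:Exit}). The inverses
appear only in the proof.

Our second component is a quantum memory built from repeated calls to an unknown unitary
$u$ near $I$. Let $\sigma$ be a Pauli operator on one qubit. Define $R_\sigma(u)=\bar EE$,
using $P=\sigma$ and
\begin{equation}
\label{Eq:Conjugate}
a_\mu=e^{i\pi\mu\sigma/2}\,u\,e^{-i\pi\mu\sigma/2}.
\end{equation}
For $|\mu|<2$ we have $\|a_\mu-I\|\le e^{2\pi}\|u-I\|$. Equations~(\ref{Eq:Entry})
and~(\ref{Eq:Exit}) then give
\begin{equation}
\label{Eq:R}
\|[R_\sigma(u),\sigma]\|=O(\zeta)\quad\text{if}\quad\|u-I\|\le c/M.
\end{equation}
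The number of pulses $\sigma$ is even. Hence $R_\sigma(u)$ is exactly a product of $L$
copies of $u$, each conjugated by a fixed rotation about $\sigma$, and the rightmost factor
is $u$ itself. This also defines $R_\sigma$ as a polynomial in nonunitary $u$. In
particular,
\begin{equation}
\label{Eq:Power}
R_\sigma(u)=u^L\quad\text{if}\quad[u,\sigma]=0.
\end{equation}

To protect the whole qubit, we nest an $X$ layer around a $Z$ layer, as in quadratic
DD~\cite{QDD}. The direct choice $R_X(R_Z(u))$ is not enough, because the intermediate
rotations about $X$ spoil the $Z$ symmetry. We need a family that joins an operator to its
$X$ conjugate while keeping that symmetry. We obtain it by protecting a second time. Set
$s=R_Z(u)$ and
\begin{equation}
\label{Eq:Reprotect}
a_\mu=R_Z\big(e^{i\pi\mu X/2}\,s\,e^{-i\pi\mu X/2}\big).
\end{equation}
Let $D(u)=\bar EE$ be built from this family with $P=X$. It is a product of $L^3$ copies of
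$u$, each conjugated by a gate on this qubit.

Assume that $\|u-I\|\le cM^{-5}$. Round $s$ to a unitary $\bar s$ that commutes with $Z$
and is within $O(\zeta)$ of $s$. Let $\bar a_\mu$ and $\bar D$ denote the result of using
$\bar s$ in place of $s$. Both $\bar s$ and $X\bar sX$ commute with $Z$, so
Eq.~(\ref{Eq:Power}) gives
\begin{equation}
\bar a_0=\bar s^L,\qquad \bar a_1=(X\bar sX)^L=X\bar a_0X.
\end{equation}
Moreover, $\|\bar s-I\|\le2cM^{-3}+O(\zeta)$. For $|\mu|<2$, it follows that
\begin{equation}
\|\bar a_\mu-I\|\le\exp\big(Le^{2\pi}\|\bar s-I\|\big)-1\le\frac1{1000M}
\end{equation}
when $c$ is small and $n$ is large. The family $\bar a_\mu$ thus satisfies
Eq.~(\ref{Eq:Family}), and $\bar D$ commutes with $X$ to within $O(\zeta)$. For real $\mu$,
each $\bar a_\mu$ commutes with $Z$ to within $O(\zeta)$, by Eq.~(\ref{Eq:R}). Since
$\bar D$ consists of $L$ of these and an even number of $X$ pulses, it commutes with $Z$ to
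within $O(L\zeta)$. Finally, $s$ occurs $L^2$ times in $D(u)$, so
$\|D(u)-\bar D\|=O(L^2\zeta)$. By rounding, $D(u)$ is within $O(L^2\zeta)$ of a unitary that
acts trivially on the protected qubit.

For two qubits, let $\mathcal D(u)=D_2(D_1(u))$, where the subscript names the protected
qubit. If $\|u-I\|\le cM^{-11}$, then $D_1(u)$ is within $8cM^{-5}$ of $I$. It is also
within $O(L^2\zeta)$ of a unitary $\bar u$ that acts trivially on qubit 1. The operator
$D_2(\bar u)$ still acts trivially on qubit 1, and it commutes with the Pauli operators of
qubit 2 to within $O(L^2\zeta)$. Replacing $\bar u$ by $D_1(u)$ in its $L^3$ occurrences
costs $O(L^5\zeta)$. Rounding once more, we find a bath unitary $B$ with
\begin{equation}
\label{Eq:Memory}
\|\mathcal D(u)-I\otimes B\|=O(L^5\zeta)=O(M^{11}2^{-n}).
\end{equation}
The sequence $\mathcal D(u)$ makes $L^6$ calls to $u$, and its rightmost factor is $u$.

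Our third component produces an entangling gate. For now, suppose that
$\|W-\CZ\otimes I\|\le\xi$, with $\xi=c_1M^{-13}$ and $c_1$ a small absolute constant. Take
$P=X_1Z_2$, so that $\CZ\,P\,\CZ=X_1$. The two-call sequences
\begin{equation}
a=W^2,\qquad a'=X_1WPW
\end{equation}
are both within $2\xi$ of $I$. Let $E$ be the entry for $P$ and $a$, with the family given
by conjugation with the single-qubit rotations $e^{i\pi\mu(X_1+Z_2)/2}$. Let $\bar E'$ be
the exit for $X_1$ and $a'$, with the family of Eq.~(\ref{Eq:Conjugate}). Both families
satisfy Eq.~(\ref{Eq:Family}).

The two pulse trains are cyclic shifts of each other, because
$W(Pa)W^\dagger=WPW=X_1a'$. One extra call therefore maps one dressed operator onto the
other \emph{exactly}, whatever its error:
\begin{equation}
\label{Eq:Shift}
W\,Q(Pa)\,W^\dagger=Q(X_1a').
\end{equation}
This identity takes over the role of the ROP. With Eqs.~(\ref{Eq:Entry})
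and~(\ref{Eq:Exit}), it shows that $K=\bar E'WE$ obeys
\begin{equation}
\label{Eq:Transport}
\|KPK^\dagger-X_1\|=O(\zeta).
\end{equation}
The other Pauli operators are not protected by $K$, and they do not need to be. Since $M$
is even, replacing $W$ by $\CZ$ turns $K$ into $\CZ$. Hence $w=WK$, which makes $4M^2+2$
calls, is within $(4M^2+2)\xi$ of $I$, and Eq.~(\ref{Eq:Memory}) applies to it. Inserting a
single-qubit rotation and using Eq.~(\ref{Eq:Transport}) gives
\begin{equation}
\big\|We^{i\varphi X_1}K-w\,e^{i\varphi P}\big\|=O(\zeta).
\end{equation}
We now run the memory $\mathcal D(w)$, with this rotation inserted in its first call to $w$
only. The resulting sequence $U_\varphi$ is within $O(\zeta)$ of
$\mathcal D(w)e^{i\varphi P}$, so
\begin{equation}
\label{Eq:Core}
\big\|U_\varphi-e^{i\varphi X_1Z_2}\otimes B\big\|=O(M^{11}2^{-n}).
\end{equation}
It makes $L^6(4M^2+2)=O(M^{14})$ calls.

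Every two-qubit gate is a product of single-qubit gates and three rotations of this
form~\cite{KrausCirac}. A phase of $W$ only changes $B$. We have thus proved a bounded
version of our result: \emph{if $W$ is within $c_1M^{-13}$ of $\CZ\otimes I$ up to a phase,
then $O(M^{14})$ calls implement any $V$ with error $O(M^{11}2^{-n})$.} We call this the
sequence of level $n$.

To allow a static error of constant size, first ignore the bath and take $V=\CZ$. For all
large $n'$, the output error of level $n'$ is below the input tolerance of level $n'^2$.
Fix such a level $n_1$, and define $\epsilon_0$ to be its input tolerance. Nest the levels
$n_1,n_1^2,n_1^4,\ldots$ until the error bound falls below $c_1M^{-13}/2$, where $M$ belongs
to the final level $n$. The last level needed is $O(\ln^2n)$. The product of the lengths is
polynomial in that last level, so this preliminary sequence has $N_0=(\ln n)^{O(1)}$ calls.
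We use it as the black box of the level-$n$ sequence. The total number of calls $N$ is of
order $N_0M^{14}$. Choosing $n=O(\ell)$ so that the error $O(M^{11}2^{-n})$ is at most
$\delta$ gives the count in Eq.~(\ref{Eq:Main}).

Now restore the bath, and suppose first that $\|H_B-e\|\le2n\epsilon$ for some number $e$.
Each call is then within $(2n+1)\epsilon$ of $e^{-ie}W_0\otimes I$. The bath changes the
preliminary sequence by at most $N_0(2n+1)\epsilon$, up to a phase. This is below
$c_1M^{-13}/2$ when $\epsilon\le c/N$. The complete sequence $U$ therefore has error
$d=O(M^{11}2^{-n})$.

For a general bath we use assumption (c). Expand $U$ in a Dyson series in $H_{SB}$. The
term of order $k$ has norm at most $(N\epsilon)^k/k!$, so the sum $U_{\le n}$ through order
$n$ is within $2^{-n}$ of $U$. Divide the bath energy axis into half-open windows of length
$n\epsilon$, with centers $e_l$ and spectral projectors $\Lambda_l$. Let $U^{(l)}$ be the
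same sequence with the spectrum of $H_B$ clipped to $[e_l-2n\epsilon,e_l+2n\epsilon]$. The
preceding paragraph applies to $U^{(l)}$. Starting in window $l$, a term of order at most
$n$ visits only energies within $3n\epsilon/2$ of $e_l$. Hence
$U_{\le n}\Lambda_l=U^{(l)}_{\le n}\Lambda_l$.

For any two-qubit Pauli operator $\sigma$, the commutator
$\Xi=[V^\dagger U_{\le n},\sigma]$ therefore satisfies
$\|\Xi\Lambda_l\|\le2d+2^{1-n}$. Also, $\Lambda_{l'}\Xi\Lambda_l=0$ when $|l-l'|>2$. Thus
$\Xi$ is the sum of five operators $\sum_l\Lambda_{l+k}\Xi\Lambda_l$, with $|k|\le2$. Each
maps orthogonal windows to orthogonal windows and so has norm at most $2d+2^{1-n}$. It
follows that $V^\dagger U$ commutes with every Pauli operator to within $O(M^{11}2^{-n})$.
Rounding completes the proof of the main result.

It is natural to ask whether some other sequence could do qualitatively better. Consider
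any sequence of $N\ge1$ calls whose error is at most $\delta$ for all $W$ satisfying
(a)--(c), with $\epsilon\le1$. We show that
\begin{equation}
\label{Eq:Lower}
\delta\ge\frac{\epsilon}{8}\max\Big\{e^{-16/\epsilon},\ (\epsilon/54)^{6\sqrt N}\Big\}.
\end{equation}
A floor of the first kind is known for $\pi$-pulse DD with a minimum pulse
spacing~\cite{KEV}, and the square root is familiar from zeros of polynomials with bounded
coefficients~\cite{BEK}. We adapt these ideas to arbitrary rotations and finite coupling.

Let $b$ be a bounded real function with Fourier support in $[-\epsilon,\epsilon]$ and
\begin{equation}
\label{Eq:Peak}
b(0)=1,\qquad\sum_{k=1}^{N-1}|b(k)|\le\tfrac12.
\end{equation}
Put $\kappa=\epsilon/\sup|b|$. Take the clock bath, a diagonal $H_S$ that generates $\CZ$,
and $H_{SB}(t)=\kappa\,b(x-t)Z_1$. Then $W=(\CZ\otimes e^{-ip})e^{-i\kappa b(x)Z_1}$. If
$U_0$ is the same sequence with the coupling removed, then
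\begin{equation}
U_0^\dagger U=\prod_{k=N-1}^{0}e^{-i\kappa b(x+k)Z^{(k)}},
\end{equation}
where $Z^{(k)}$ is $Z_1$ conjugated by the ideal evolution preceding call $k$. Both $U$ and
$U_0$ have error at most $\delta$, so the commutator of this product with
$g_0^\dagger X_1g_0$ has norm at most $4\delta$. By continuity, this holds at $x=0$. There,
the factor $k=0$ contributes a commutator of norm $2\sin\kappa$, and the remaining factors
change it by at most $\kappa$. Hence $4\delta\ge2\sin\kappa-\kappa\ge\kappa/2$, or
$\delta\ge\epsilon/(8\sup|b|)$.

For the first bound, choose the Kaiser-type window $b(t)=(\sin s/s)^4$, with
$s^2=(\epsilon t/4)^2+2t$. This is an entire function of exponential type $\epsilon$.
Since $s^2\ge-16/\epsilon^2$ for real $t$, it is bounded there by $e^{16/\epsilon}$. The
Paley--Wiener theorem gives the required Fourier support. For $k\ge1$ we have
$|b(k)|\le1/(4k^2)$, so Eq.~(\ref{Eq:Peak}) holds for every $N$.

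The second bound follows from the first when $N>\epsilon^{-2}$. Otherwise, let
$m=\lceil2\sqrt N\rceil$ and $\nu=\epsilon/(2m)$, so that $\nu N\le1/4$. Define a polynomial
$q$ of degree $2m-2$, and the function $b$, by
\begin{equation}
q(\sin^2\theta)=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^4,\qquad
b(t)=q\Big(\frac{\sin\nu t}{\nu N}\Big).
\end{equation}
The frequencies of $b$ are at most $\epsilon$, and $b(0)=1$. For $1\le k<N$, the argument
of $q$ lies in $[k/(2N),1]$. Thus $|b(k)|\le4N^2/(m^4k^2)\le1/(4k^2)$, and
Eq.~(\ref{Eq:Peak}) holds. For all real $t$, the argument has modulus at most
$y_0=1/(\nu N)$, where $4\le y_0\le6/\epsilon$. The corresponding complex angle has
$|e^{\pm i\theta}|\le3\sqrt{y_0}$, and $\sin m\theta/\sin\theta$ is a sum of $m$ terms
$e^{ij\theta}$ with $|j|<m$. Hence $\sup|b|\le(9y_0)^{2m}\le(54/\epsilon)^{6\sqrt N}$. This
proves Eq.~(\ref{Eq:Lower}).

Our result therefore has the correct form. The smallest achievable error satisfies
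$\ln\ln(1/\delta)=\Theta(\ln(1/\epsilon))$. When $\epsilon$ is an inverse power of $\ell$,
at least $\Omega(\ell^2/\ln^2\ell)$ calls are necessary. We do not know the optimal
exponents.

We now turn to the silicon architecture of Ref.~\onlinecite{Witzel}, in which an electron
spin is shuttled onto a P donor, interacts with the nuclear spin for a time $\tau$, and is
shuttled off. In the adiabatic limit with static fields, one such cycle is
\begin{equation}
\mathcal C(\tau)=e^{-i(\alpha Z_1+\beta Z_2+\gamma Z_1Z_2)}
e^{-i\tau(\omega_1Z_1+\omega_2Z_2+JZ_1Z_2)}.
\end{equation}
Here $4J$ is the hyperfine coupling at the operating point. The transit phases $\alpha$,
$\beta$, and $\gamma$ are unknown and may be large, so a single cycle need not satisfy (a).
A standard nested echo~\cite{Hill,Witzel,CVK} on the two spins removes them:
\begin{align}
&\mathcal C(\tau)\,[X_1X_2\,\mathcal C(\tau)X_1X_2]\,[X_1\mathcal C(0)X_1]\,[X_2\,\mathcal C(0)X_2]
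\nonumber\\
&\qquad=e^{-2iJ\tau Z_1Z_2}.\label{Eq:Echo}
\end{align}
For $\tau=\pi/(8J)$, this is $\CZ$ up to known single-qubit gates. We take these four
cycles as one call.

Assumption (a) now asks only that $J$ be known to a fixed relative tolerance and that the
repeatable nonadiabatic amplitudes be below a fixed constant. Fluctuations of the electric
and magnetic fields, in transit and at the operating point, belong to $H_{SB}(t)$. To the
extent that they obey (b) and (c), Eq.~(\ref{Eq:Main}) covers them together with the static
hyperfine error and the electron-nuclear flip-flops. The operating point need not be an
extremum of the hyperfine coupling, and no second electron is used.

The result has limits. Errors in the single-qubit gates and noise outside the assumed band
are not corrected, and they can accumulate over the sequence. The exponent and the
constants are large, and we have not tried to optimize them. These sequences establish what
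is possible asymptotically. At present noise levels, the short sequences of
Refs.~\onlinecite{Witzel,CVK} remain the practical choice.

In conclusion, ideal single-qubit gates suffice to protect a black-box entangling operation
from a slow quantum bath, with no sweet spot, ancillas, or timing freedom. An adiabatic
ramp connects a bare Pauli operator to the dressed operator of a pulse train, and the noisy
gate itself carries one dressed operator exactly onto another. The overhead is
polylogarithmic in the inverse error. The attainable error is a stretched exponential in
the inverse noise strength, and no sequence can do better than an ordinary exponential.

\end{document}
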